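\documentclass[11pt, letterpaper, onecolumn]{IEEEtran}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{A short proof of the fixed-delay reliability of erasure
channels with unreliable feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sahai showed in 2007 that, at high enough rates, a packet-erasure
channel keeps its perfect-feedback tradeoff between delay and error
probability even when the feedback consists of single bits that can
themselves be erased. His proof treats the system as a queue and
imports a chain of coding and queuing results from the theory of
perfect feedback.

Here the theorem is proved in full from one inequality about a single
cycle of the protocol. A potential, built from the number of wrong
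messages on the decoder's list, shrinks in expectation in every cycle
in which the encoder has a backlog. The only outside tools are the
inequalities of Jensen and Markov. The same argument proves Sahai's
low-rate theorem and reduces its overhead from one bit per packet to
one reserved packet value.
\end{abstract}

\section{Introduction}

A link that carries a steady stream of bits is judged by its rate, by
how long each bit must wait, and by how often a bit is wrong when its
deadline comes. Classically, feedback seemed to do little for any of
these. It leaves the capacity of a memoryless channel unchanged
\cite{Shannon}, and for symmetric channels it also leaves the high-rate
block-coding exponent unchanged \cite{Dobrushin}. Sahai
\cite{SahaiDelay} showed that the picture is different when delay
replaces block length. Perfect feedback then raises the exponent
substantially, and for erasure channels raises it all the way to a
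converse called the uncertainty-focusing bound. In \cite{Sahai} he
proved that at high rates the entire gain survives erasures on the
feedback link. That theorem is the subject of this paper.

Coping with lost acknowledgements by counting modulo two goes back to
the alternating-bit protocol \cite{ABP}. Asadi and Devroye
\cite{Asadi}, developing ideas of Massey, use such a counter to study
zero-error capacity with noisy feedback. \"Ostman et al.\ \cite{Ostman}
treat noisy stop feedback for short packets, and Joshi, Kochman and
Wornell \cite{Joshi} treat streaming with delayed feedback. These works
ask different questions, and the proof in \cite{Sahai} appears to be
the only one available for its theorem.

The aim here is to remove the queuing theory from that proof. The
protocol is Sahai's, with minor changes of bookkeeping. In particular,
the idea of detecting a new block by its disagreement with the old
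codeword is his. The contribution is a potential function that measures
decoding progress, synchronization and backlog all at once. Its
ingredients have precedents. Raising a count of wrong messages to a
power $\rho\le1$ is Gallager's device \cite{Gallager}, and moments of
list sizes are studied in \cite{Telatar, Bunte}. Deriving a tail bound
from exponential drift is a standard method, for which see Hajek
\cite{Hajek}. Y\"uksel and Meyn \cite{Yuksel} use drift arguments, as
well as a reserved channel symbol, for control over erasure channels.
No result from any of these papers is assumed below.

Section~\ref{sec:defs} gives the model and the statements, and compares
the two proofs. Section~\ref{sec:nolist} is the complete proof of the
main theorem. Section~\ref{sec:list} treats low rates.

\section{Definitions and main results} \label{sec:defs}

The model is that of \cite{Sahai}.

\begin{definition}
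A {\em $C$-bit $\beta$-erasure channel} carries packets from
$\{0,1\}^C$. Independently of everything else, each packet is replaced
by an erasure symbol with probability $\beta$. Otherwise it arrives
intact.
\end{definition}

\begin{definition}
In the {\em $(k_f,k_b,C_f,C_b,\beta_f,\beta_b)$ problem}, a {\em cycle}
comprises $k_f$ uses of a forward $C_f$-bit $\beta_f$-erasure channel
and $k_b$ uses of a backward $C_b$-bit $\beta_b$-erasure channel. {\em
Time $t$} is the instant at which $t$ cycles are complete. At rate $R$,
message bits $B_1,B_2,\ldots$ arrive at
\[ r = R k_f C_f \]
bits per cycle. At time $t$ the forward encoder knows
$B_1^{\lfloor rt\rfloor}$ and all backward outputs so far, while the
decoder and the feedback encoder know all forward outputs so far. Each
side then chooses its packets for the next cycle. The two sides share
unlimited randomness, independent of the message and of the erasures.

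Bit $i$ arrives at time $\lceil i/r\rceil$. A {\em delay $d$ decoder}
gives its estimate $\widehat B_i(d)$ at time $\lceil i/r\rceil+d$,
which is $dk_f$ forward channel uses later.
\end{definition}

\begin{definition} \label{def:anytime}
The exponent $\alpha$ is {\em achievable in an anytime fashion} at rate
$R$ if there are a single pair of encoders, a decoder for each delay,
and a constant $K$ such that
\[
{\cal P}\big(\widehat B_i(d)\ne B_i\big)\le K e^{-\alpha k_f d}
\qquad\text{for all } i\ge1,\ d\ge0 .
\]
\end{definition}

This bound implies anytime achievability in the asymptotic sense of
\cite{Sahai}.

\subsection{Main results}

For $c>0$, $\rho\ge0$ and $0<\alpha<-\ln\beta_f$, put
\[
E_0(c,\rho)=-\ln\big(\beta_f+2^{-\rho c}(1-\beta_f)\big),
\qquad
R^*(\alpha)=\frac{\alpha}{\alpha+\ln\frac{1-\beta_f}{1-e^{\alpha}\beta_f}} .
\]

\begin{theorem}[Theorem~2.1 of \cite{Sahai}] \label{thm:main}
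Let $k_f,k_b,C_f,C_b\ge1$. If
\[
0<\alpha<\min\Big(-\frac{k_b}{k_f}\ln\beta_b,\ E_0(C_f,1)\Big)
\qquad\text{and}\qquad 0<R<R^*(\alpha),
\]
then $\alpha$ is achievable in an anytime fashion at rate $R$.
\end{theorem}
{\em Proof:} See Section~\ref{sec:nolist}.
\vspace{0.1in}

The curve $R^*(\alpha)$ is the uncertainty-focusing bound, so even
perfect feedback allows no higher rate \cite{SahaiDelay}. With packets
of at least two bits, the ceiling $E_0(C_f,1)$ can be lifted at some
cost in rate.

\begin{theorem} \label{thm:list}
Let $k_f,k_b\ge1$ and $C_f,C_b\ge2$. If
\[
0<\alpha<\min\Big(-\frac{k_b}{k_f}\ln\beta_b,\ -\ln\beta_f\Big)
\qquad\text{and}\qquad
0<R<\frac{\log_2(2^{C_f}-1)}{C_f}\,R^*(\alpha),
\]
then $\alpha$ is achievable in an anytime fashion at rate $R$.
\end{theorem}
{\em Proof:} See Section~\ref{sec:list}.
\vspace{0.1in}

This contains Theorem~2.2 of \cite{Sahai}, which has the smaller factor
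$(C_f-1)/C_f$. For $C_f=4$ the factor rises from $0.75$ to about
$0.977$.

\subsection{Comparison with the earlier proof}

The proof of Theorem~\ref{thm:main} in \cite{Sahai} takes the following
steps after describing the protocol.
\begin{enumerate}
\item The service time of a block is split into three waiting times.
The tail of the decoding time is taken from Lemma~7.1 of
\cite{SahaiDelay}.
\item The waiting times are shown to be independent, and the tail of
their sum is bounded by a shifted geometric tail.
\item Corollary~6.1 of \cite{SahaiDelay} reduces the resulting queue to
a low-rate erasure channel with perfect feedback.
\item Theorem~3.3 of \cite{SahaiDelay} supplies the delay exponent of
that channel, and the limiting argument of Theorem~3.4 there completes
the proof.
\end{enumerate}
Kingman's bound \cite{Kingman} could stand in for the last two steps,
but it would still need the service times, their independence and their
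exponential moments. The proof below uses none of the four steps. It
defines no random times, and its only calculation with the channels
concerns one cycle.

\section{Unreliable feedback, one cycle at a time}

Write $a=\alpha k_f$ for the target exponent per cycle. For an integer
$n\ge1/r$ to be chosen, let $x_j=B_1^{\lfloor rnj\rfloor}$ be the part
of the message that has arrived by time $nj$. Thus $x_0$ is empty, and
$x_j$ extends $x_{j-1}$ by one {\em block}, whose length is known to
both sides and is $\lfloor rn\rfloor$ or $\lceil rn\rceil$. A block has
at least $2$ and at most $M=2^{\lceil rn\rceil}$ possible values.

\subsection{Theorem~\ref{thm:main}: decoding to a single message}
\label{sec:nolist}

The function $E_0(C_f,\cdot)$ increases continuously and strictly from
$0$, so $E_0(C_f,\rho_0)=\alpha$ for some $\rho_0\in(0,1)$. Solving
this equation gives $\rho_0C_f\ln2=\alpha/R^*(\alpha)$. The condition
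$R<R^*(\alpha)$ therefore says that $2^{\rho_0r}<e^a$. For $\rho<1$
slightly larger than $\rho_0$,
\[
2^{\rho r}<e^{a}
\qquad\text{and}\qquad
\lambda:=\max\big(\beta_b^{k_b},\,e^{-k_fE_0(C_f,\rho)}\big)<e^{-a}.
\]
Put $\epsilon=(e^{-a}-\lambda)/2\in(0,1)$ and take $n$ so large that
\begin{equation} \label{eqn:n}
M^\rho\le\epsilon^3e^{an}.
\end{equation}

The common randomness gives every finite binary string $x$ a codeword
$X(x,1),X(x,2),\ldots$, all entries being independent uniform $C_f$-bit
packets. The scheme has three rules.
\begin{enumerate}
\item The forward encoder keeps a pointer $j$, initially $0$, and sends
$X(x_j,u)$ in forward channel use $u$. At the end of a cycle it
increments $j$ if $x_{j+1}$ has arrived and an unerased feedback packet
of that cycle reads $j\bmod2$.

\item The decoder keeps an accepted string $\widehat x$ and a list
$\cal L$, initially $x_0$ and $\{x_0\}$. At the end of a cycle it
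deletes from $\cal L$ every string whose codeword disagrees with an
unerased packet of that cycle. If exactly one string is left, it
becomes $\widehat x$. If none is left, $\cal L$ is refilled with all
extensions of $\widehat x$ by one block. A bit that falls due is read
from $\widehat x$, or guessed if $\widehat x$ is too short.

\item Every feedback packet carries the number of blocks in
$\widehat x$, modulo $2$.
\end{enumerate}

\subsubsection{The potential}

Let $Z$ be the number of strings in $\cal L$ other than $x_j$. At all
times the system is in one of three modes, to which weights $W$ are
assigned as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c|c}
mode & $\widehat x$ & $\cal L$ & $W$\\ \hline
stale & $x_{j-1}$ & $\{x_{j-1}\}$, so that $Z=1$ & $\epsilon e^{an}$\\
open & $x_{j-1}$ & $x_j$ and $Z$ others, $1\le Z<M$ & $Z^\rho/\epsilon$\\
done & $x_j$ & $\{x_j\}$ & $1$
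\end{tabular}
\end{center}
Indeed, the system starts in the done mode, and the string being sent
is never deleted. In the stale and open modes the feedback reads
$j-1\bmod2$, so the pointer stays put. A stale list survives or is
refilled, which makes it open. An open list stays open or shrinks to
$\{x_j\}$. The done mode lasts until the pointer moves, which makes the
list stale. In particular, $\widehat x$ is always correct.

With subscripts denoting time, the potential is
\begin{equation} \label{eqn:potential}
\Phi_t=e^{-anj_t}\,W_t .
\end{equation}
For $1\le Z\le M$, (\ref{eqn:n}) gives
$1/\epsilon\le Z^\rho/\epsilon\le\epsilon^2e^{an}$. Hence
\begin{equation} \label{eqn:range}
1\le W_t\le e^{an},
\end{equation}
and {\em every change of mode multiplies $\Phi$ by at most $\epsilon$.}
For the change from done to stale, the factor is
$e^{-an}\cdot\epsilon e^{an}$.

Now condition on ${\cal F}_t$, which consists of the whole message
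together with the erasures and codebook entries of the first $t$
cycles. Suppose that $t\ge n(j_t+1)$, so that the next block is already
waiting. Let $S$ be the event that the coming cycle leaves the mode
unchanged.
\begin{itemize}
\item In the done mode, $S$ means that all $k_b$ feedback packets are
erased. This has probability $\beta_b^{k_b}\le\lambda$ and leaves
$\Phi$ unchanged.

\item In the other two modes, let $Z'$ of the $Z$ wrong strings escape
deletion. Then $S=\{Z'\ge1\}$ and
$\Phi_{t+1}{\bf 1}_S=(Z'/Z)^\rho\,\Phi_t$. Given that $N$ forward
packets get through, each wrong string escapes with probability
$2^{-C_fN}$. Since $\rho\le1$, Jensen's inequality conditional on $N$
yields
\begin{equation} \label{eqn:jensen}
\E\big[(Z'/Z)^\rho\,\big|\,{\cal F}_t\big]
\le\E\big[2^{-\rho C_fN}\big]=e^{-k_fE_0(C_f,\rho)}\le\lambda .
\end{equation}
\end{itemize}
In every mode, then, $S$ contributes at most $\lambda\Phi_t$ to the
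conditional mean of $\Phi_{t+1}$, and its complement contributes at
most $\epsilon\Phi_t$. As $\lambda+\epsilon=e^{-a}-\epsilon$,
\begin{equation} \label{eqn:drift}
\E[\Phi_{t+1}\,|\,{\cal F}_t]\le(e^{-a}-\epsilon)\,\Phi_t
\qquad\text{whenever } t\ge n(j_t+1).
\end{equation}

\subsubsection{Finishing the proof}

If instead $t<n(j_t+1)$, then $nj_{t+1}>t-n$, and (\ref{eqn:range})
gives $\Phi_{t+1}\le e^{2an}e^{-at}$. Adding the two cases,
\[
\E\Phi_{t+1}\le(e^{-a}-\epsilon)\,\E\Phi_t+e^{2an}e^{-at}.
\]
Induction from $\Phi_0=1$ now gives
$\E\Phi_t\le\epsilon^{-1}e^{2an}e^{-at}$ for all $t$.

Let bit $i$ arrive at time $\tau=\lceil i/r\rceil$, and put $t=\tau+d$.
If $n(j_t-1)\ge\tau$, the bit belongs to $x_{j_t-1}$, which the decoder
knows at time $t$. An error therefore forces $nj_t<\tau+n$, and so
$\Phi_t\ge e^{-a(\tau+n)}$ by (\ref{eqn:range}). By Markov's
inequality,
\[
{\cal P}\big(\widehat B_i(d)\ne B_i\big)
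\le e^{a(\tau+n)}\,\E\Phi_{\tau+d}
\le\frac{e^{3an}}{\epsilon}\,e^{-\alpha k_fd}.
\]
Neither the encoders nor the constant depend on $i$ or $d$. This proves
Theorem~\ref{thm:main}. \hfill$\Box$
\vspace{0.15in}

\subsection{Theorem~\ref{thm:list}: decoding to a short list}
\label{sec:list}

For $\rho>1$ Jensen's inequality points the wrong way, but
(\ref{eqn:jensen}) stays nearly true while the list is long. Following
\cite{Sahai}, the decoder stops at a short list and asks for a few
message bits that resolve it. One reserved packet value $\star$ takes
the place of the header bit used there. Call the other $2^c$ packet
values {\em data symbols}, where $c=\log_2(2^{C_f}-1)$, and draw the
codebook entries independently and uniformly from them.

The function $E_0(c,\cdot)$ increases from $0$ to $-\ln\beta_f$. The
opening calculation of Section~\ref{sec:nolist}, with $c$ for $C_f$ in
$E_0$, thus gives $\rho>0$ and $\lambda$ such that
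\[
2^{\rho r}<e^a,\qquad
\max\big(\beta_b^{k_b},\,e^{-k_fE_0(c,\rho)}\big)<\lambda<e^{-a}.
\]
In particular $\beta_f^{k_f}<\lambda$. Again put
$\epsilon=(e^{-a}-\lambda)/2$.

When $Z$ wrong strings are tested against $N$ received codeword
packets, the number $Z'$ of survivors is binomial with parameters $Z$
and $2^{-cN}$. By the weak law of large numbers and bounded
convergence, $\E[(Z'/Z)^\rho]$ tends to
$\E[2^{-\rho cN}]=e^{-k_fE_0(c,\rho)}<\lambda$ as $Z\to\infty$. Fix an
integer $\ell\ge1$ such that
\begin{equation} \label{eqn:long}
\E[(Z'/Z)^\rho]\le\lambda\qquad\text{for all } Z\ge\ell .
\end{equation}
Put $p=\ell^2\lceil\log_2\lceil rn\rceil\rceil$ and $g=1+p+\ell^2$.
Since $g=O(\log n)$, one can choose $n$ so that
$2^{\lfloor rn\rfloor}>\ell$ and $M^\rho\le\epsilon^{4g}e^{an}$.

Block $j$ is sent in $2g$ rounds: $g$ {\em data rounds}, which use only
data symbols, each followed by a round that uses only $\star$. The data
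rounds are as follows.
\begin{itemize}
\item In the first, the encoder sends the codeword of $x_j$. The
decoder starts from all one-block extensions of $x_{j-1}$, deletes as
before, and finishes the round when at most $\ell$ strings are left. It
then picks $\ell^2$ positions in the block, with repeats allowed, so
that any two of these strings differ in a chosen position.
\item In the next $p$, the encoder sends a fixed data symbol. The
decoder's reply bits, one per round, spell out the chosen positions.
\item In each of the last $\ell^2$, the encoder repeats one of two data
symbols to give the value of one requested bit. After these the decoder
knows $x_j$.
\end{itemize}
The decoder ignores packets that are not of the kind, data or $\star$,
used in the next round it has to finish. Except in the first round of a
block, one unerased packet of the right kind finishes the round.

Rounds are numbered consecutively across blocks. Each feedback packet
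carries the parity of the last round the decoder finished and the reply
bit for that round, or $0$ if it has none. The encoder moves on after a
cycle in which it hears the parity of its current round, provided that
the block to which the next round belongs has arrived. At time $0$ the
encoder is in the last round of block $0$, and the decoder has finished
that round.

Each round passes through two modes. Until the decoder finishes it, the
feedback has the wrong parity and the encoder stays put. Afterwards the
decoder ignores the forward packets until the encoder, having received
the reply bit, moves on. A block thus passes through $4g$ modes in a
fixed order, without error. Give the weight $\epsilon^{-s}$ to a mode
that is followed by $s$ more in its block. In the first mode, multiply
this weight by $Z^\rho$, where $\ell\le Z<M$ counts the wrong strings.
Define $\Phi_t$ by (\ref{eqn:potential}), with $j_t$ the encoder's
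current block.

Then $1\le W_t\le M^\rho\epsilon^{1-4g}\le\epsilon e^{an}$. So
(\ref{eqn:range}) holds, and every change of mode multiplies $\Phi$ by
at most $\epsilon$. Suppose that $t\ge n(j_t+1)$. In the first mode of
a block, (\ref{eqn:long}) gives
$\E[\Phi_{t+1}{\bf 1}_S\,|\,{\cal F}_t]\le\lambda\Phi_t$. The same
bound holds in every other mode, since its weight is constant and it
persists with probability $\beta_f^{k_f}$ or $\beta_b^{k_b}$. This
proves (\ref{eqn:drift}).

The last part of Section~\ref{sec:nolist} used only (\ref{eqn:range}),
(\ref{eqn:drift}), $\Phi_0=1$, the monotonicity of $j_t$, and the
decoder's knowledge of $x_{j_t-1}$. It applies unchanged.
\hfill$\Box$
\vspace{0.15in}

\subsection{Extensions}

Both error bounds hold for every fixed message, because the message was
conditioned on throughout. They also hold if the forward and backward
erasure patterns within a cycle are correlated with each other, because
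each mode involves only one of the two links.

The proof of Theorem~\ref{thm:main} needs only that codebook entries
for different channel uses be independent, and that each wrong string
on the list match $x_j$ in a given use with probability $2^{-C_f}$. One
may therefore take $X(x,u)=G_uv(x)$ over $\mathbb F_2$. Here the $G_u$
are independent uniform $C_f\times(\lceil rn\rceil+1)$ matrices, and
$v(x)$ is the zero-padded last block of $x$ together with the parity of
its number of blocks. Decoding is then Gaussian elimination in at most
$\lceil rn\rceil$ unknowns.

The half-duplex results of \cite{Sahai} are deduced there from its
first two theorems by changing units and choosing $k_b/k_f$. That step
is already elementary and is not repeated.

\section{Conclusions}

The robustness of the fixed-delay exponent to feedback erasures comes
down to a one-cycle estimate. While a mode lasts, each cycle shrinks
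the potential by a factor $\lambda$ on average. Each new block costs a
factor $M^\rho$ for its content and a constant factor $\epsilon^{-3}$
for the handshake. Long blocks make the constant negligible, and what
remains is the condition $2^{\rho r}<e^a<1/\lambda$. This is the
uncertainty-focusing bound, capped by the exponent of a complete
feedback outage.

\end{document}
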